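\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{sectsty}
\allsectionsfont{\sffamily\mdseries\upshape}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Assumption}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{{\bf R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\pf}{\noindent{\it Proof: }}

\title{Existence and Uniqueness in Flatly Foliated Relativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In Flatly Foliated Relativity (FFR), the energy density $\mu$ and the momentum density $J$ determine the spacetime metric through a nonlinear elliptic system on each Euclidean slice. Bray, Hamm, Hirsch, Wheeler and Zhang, who introduced the theory, observed that it has an existence theory when $J=0$ and proved a uniqueness theorem in vacuum. They asked whether, for a positive cosmological constant, all smooth compactly supported matter distributions give rise to a unique smooth solution with physically reasonable asymptotics.

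We prove that they do, with no smallness or symmetry hypothesis and no bound on $J$ in terms of $\mu$. The main step is a H\"older estimate for the lapse and the shift which holds before any ellipticity constant is known. Since the FFR equations are the thin sandwich equations of a flat metric, this also solves that thin sandwich problem smoothly for large data.
\end{abstract}

\section{Introduction}

Flatly Foliated Relativity is the theory of gravity obtained in \cite{FFR} by varying the Einstein--Hilbert action only among metrics of the form
\begin{equation}\label{metric}
-\eta^2dt^2+\sum_{i=1}^3(dx^i-\omega_i\,dt)^2 .
\end{equation}
We call $\eta>0$ the lapse and $\omega$ the shift. Write $\omega=df+\zeta$ and $Q_{ij}=f_{ij}+\frac12(\zeta_{i,j}+\zeta_{j,i})$. On each slice the field equations are
\begin{align}
(\Delta f)^2-|Q|^2&=(16\pi\mu+2\Lambda)\,\eta^2,\label{F1}\\
\Delta\zeta_i&=16\pi J_i\,\eta-\tfrac2\eta(\Delta f\,\delta_{ij}-Q_{ij})\,\eta_j,\label{F2}\\
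(\Delta f\,\delta_{ij}-Q_{ij})\,\eta_{ij}&=8\pi\dv(J\eta^2),\label{F3}
\end{align}
together with the requirement that $\dv\zeta\to0$ at infinity. With $r=|x|$ and $\tilde f=f-\sqrt{\Lambda/12}\,r^2$, the physically reasonable boundary conditions of \cite{FFR} are
\begin{equation}\label{BC}
\partial_r\tilde f\to0,\qquad \zeta\to0,\qquad \eta\to1\qquad\text{as }r\to\infty .
\end{equation}

The main theorem of \cite{FFR} draws several consequences from $\Lambda>0$ and $\mu\ge0$. Among them, the system is elliptic, it is uniformly elliptic provided that $\eta^{-1}$ and $Q$ are bounded, and it has only one vacuum solution which is spherically symmetric at infinity. Question 1 of that paper asks for existence, decay and uniqueness in the presence of matter. We answer it under the following assumption, which allows every $\mu\ge0$.

\begin{axiom}\label{ass}
The cosmological constant $\Lambda$ is positive, $\mu$ and $J$ are smooth with compact support in $\R^3$, and $\Lambda+8\pi\mu>0$ everywhere.
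\end{axiom}

\begin{theorem}\label{main}
Under assumption \ref{ass}, the following hold.
\begin{itemize}
\item Equations \eqref{F1}--\eqref{F3} have a smooth solution on $\R^3$ with $\eta>0$ which satisfies \eqref{BC}.
\item The quantities $d\tilde f$, $\zeta$ and $\eta-1$ tend to zero at infinity, as do all of their derivatives.
\item The equations are uniformly elliptic at this solution: $C^{-1}\le\eta\le C$ and $|Q|\le C$, where $C$ depends only on $\Lambda$, $\inf(\Lambda+8\pi\mu)$, the size of the supports, and bounds for $\mu$, $J$ and finitely many of their derivatives.
\item The solution is unique up to adding a constant to $f$. This remains true in the larger class of smooth solutions for which $\tilde f=o(r)$, $\zeta\to0$, and $\eta$ lies between two positive constants.
\end{itemize}
\end{theorem}

\noindent
The closest earlier results that we know are the following.
\begin{enumerate}
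\item When $J=0$, the maximum principle gives $\eta=1$ and $\zeta=0$, and one is left with the $2$-Hessian equation for $f$ \cite{FFR}. Its Dirichlet problem was solved in \cite{CNS}, and entire solutions with prescribed asymptotics were constructed by Wang and Bao \cite{WB}. Spherically symmetric flat slices were studied in \cite{GO}.
\item Interior estimates for the $2$-Hessian equation are due to Warren and Yuan \cite{WY} and Qiu \cite{Qiu} in dimension three, and recently to Li and Wu \cite{LW} and Chen, Zhou and Zhu \cite{CZZ} in all dimensions. They do not apply when $J\neq0$, since $Q$ is then not a Hessian and the right hand side of \eqref{F1} is itself unknown.
\item The FFR equations are the thin sandwich equations \cite{BSW} for a flat metric with vanishing time derivative. On closed manifolds, Bartnik and Fodor \cite{BF} solved the thin sandwich equations near a given nondegenerate solution, and Giulini \cite{Gi} extended this to dynamical matter. Uniqueness there comes from concavity, an idea of Belasco and Ohanian \cite{BO}; see \cite{BF,Gi} for the corrected statement. We use the linearization and the concavity of these papers. Their existence results are perturbative.
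\end{enumerate}

The difficulty for large $J$ is that a lower bound for the ellipticity requires an upper bound for the mean curvature of the slice. That bound requires continuity of $\eta$, and $\eta$ solves an equation whose ellipticity is the quantity in question. We break this circle with lemma \ref{morrey}, which yields H\"older continuity from a one-sided integral bound on a $2$-Hessian and involves no ellipticity constant. We apply it first to $\nabla\eta$ and then to the derivatives of $\omega$. The mean curvature is then bounded by Moser iteration. Integral estimates of this general kind go back to Urbas \cite{Ur} for Hessian equations, and to Chen and Cheng \cite{ChCh} for a fully nonlinear equation coupled to its own linearization.

Sections 2 and 3 contain the algebra and the identities that we need. The a priori estimates occupy section 4. We prove existence in section 5 and uniqueness in section 6.

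\section{Geometric Preliminaries}

\subsection{The Constraint Equations}

We identify vectors with one forms, and write $\langle E,F\rangle=E_{ij}F_{ij}$ and $\mathring E=E-\frac13(\tr E)I$ for matrices. For a vector field $v$, let
\[
e(v)_{ij}=\tfrac12(v_{i,j}+v_{j,i}),\qquad a(v)_{ij}=\tfrac12(v_{i,j}-v_{j,i}).
\]
For symmetric $E$, let $\sigma(E)=\frac12((\tr E)^2-|E|^2)$, and let $\Gamma$ be the cone where $\sigma>0$ and $\tr>0$. Integrals are over $\R^3$ unless stated otherwise, and $B_R$ is centered at the origin.

Put $\rho=\Lambda+8\pi\mu$ and $j=8\pi J$. The second fundamental form of the slice is $k=e(\omega)/\eta$. Set
\[
Q=e(\omega),\qquad K=\tr k,\qquad \Theta=\dv\omega=\eta K,\qquad P=KI-k .
\]
By \cite[Theorem 2]{FFR}, a smooth triple $(f,\zeta,\eta)$ with $\eta>0$ solves \eqref{F1}--\eqref{F3} with $\dv\zeta\to0$ if and only if $\dv\zeta=0$ and $\omega=df+\zeta$ satisfies the constraint equations
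\begin{equation}\label{C}
\sigma(k)=\rho,\qquad \dv P=-j .
\end{equation}
Replacing $\omega(x),\eta(x)$ by $\omega(hx),\eta(hx)$ replaces $\rho(x),j(x)$ by $h^2\rho(hx),h^2j(hx)$. We may therefore assume from now on that
\[
\Lambda=3 .
\]
The de Sitter solution is then $\omega=x$, $\eta=1$, $k=I$, $P=2I$.

Let $X^m$ be the Hilbert space of vector fields $u\in L^6$ with $\nabla u\in H^m$, with norm $\|\nabla u\|_{H^m}$. Smooth compactly supported fields are dense in it.

\begin{definition}
A solution of \eqref{C} is admissible if $K>0$ and $u=\omega-x$ belongs to $X^m$ for every $m$.
\end{definition}

For an admissible solution, $Q$ takes values in a compact subset of $\Gamma$ and $\eta=\sqrt{\sigma(Q)/\rho}$. Hence $\eta-1$, $k-I$ and $P-2I$ lie in every $H^m$. This justifies the global integrations by parts below.

\subsection{The Second Fundamental Form}

The quadratic form $\sigma$ is Lorentzian, and the next lemma quantifies this. Note that $\langle P,k\rangle=2\rho$ and $\sigma(k+E)=\rho+\langle P,E\rangle+\sigma(E)$.

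\begin{lemma}\label{alg}
Let $k\in\Gamma$ and $\sigma(k)=\rho$. For symmetric $E$ define
\[
q(E)=\frac{\langle P,E\rangle^2}{2\rho}-2\sigma(E).
\]
\begin{enumerate}
\item[(a)] We have $|k|<K$, $K^2=3\rho+\frac32|\mathring k|^2$, and $\frac\rho K I\le P\le\frac43KI$.
\item[(b)] We have $q(E+sk)=q(E)\ge0$ for all real $s$, and
$|E|^2\le\frac{K^2}{\rho}q(E)+\frac{K^2}{2\rho^2}\langle P,E\rangle^2$.
\item[(c)] If $k'\in\Gamma$ and $\sigma(k')=\rho$, then $d=\langle P,k'\rangle-2\rho$ satisfies $d\ge0$ and $|k'-k|^2\le\frac{K^2}{\rho^2}(d^2+2\rho d)$.
\end{enumerate}
\end{lemma}

\pf The first two statements in (a) restate $\sigma(k)=\rho$. Each eigenvalue of $k$ is at most $|k|=\sqrt{K^2-2\rho}\le K-\rho/K$, and at least $K/3-\sqrt{2/3}\,|\mathring k|\ge-K/3$. This proves (a).

For (b), write $E=E^\perp+sk$ with $s=\langle P,E\rangle/2\rho$. Then $\langle P,E^\perp\rangle=0$, which says that $K\tr E^\perp=\langle k,E^\perp\rangle$. Therefore
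\[
q(E)=-2\sigma(E^\perp)\ge\Big(1-\frac{|k|^2}{K^2}\Big)|E^\perp|^2=\frac{2\rho}{K^2}|E^\perp|^2 .
\]
Now use $|E|^2\le2|E^\perp|^2+2s^2K^2$.

For (c), take $E=k'-k$, so that $\langle P,E\rangle=d$, $\sigma(E)=-d$ and $q(E)=d(d+4\rho)/2\rho$. Since $\langle P,k'\rangle=K\tr k'-\langle k,k'\rangle>0$, we have $d>-2\rho$. Both claims now follow from (b).
\qed

\section{Derivation of the Fundamental Identities}

\subsection{The Divergence Structure of $\sigma$}

Every smooth vector field satisfies the classical identity
\[
2\sigma(e(v))+|a(v)|^2=(\dv v)^2-v_{i,j}v_{j,i}
=\partial_i\partial_j\big(v_iv_j-|v|^2\delta_{ij}\big)-4\,\partial_i\big(a(v)_{ij}v_j\big).
\]
Thus, for a test function $\phi$,
\begin{equation}\label{nullloc}
\int\big(\Delta\phi\,|v|^2-D^2\phi(v,v)\big)=-\int\phi\,\big(2\sigma(e(v))+|a(v)|^2\big)+4\int\phi_i\,a(v)_{ij}v_j .
\end{equation}
By density, every $v\in X^0$ satisfies
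\begin{equation}\label{null}
\int\big(2\sigma(e(v))+|a(v)|^2\big)=0,
\end{equation}
and consequently
\begin{equation}\label{korn}
\int|\nabla v|^2=\int\big((\dv v)^2+2|a(v)|^2\big)\le2\int|e(v)|^2 .
\end{equation}

\begin{lemma}\label{morrey}
There is a universal constant $C$ such that, for every smooth vector field $v$ on $B_2$ and every $0<s\le1$,
\[
\int_{B_s}|v|^2\le Cs^{3/2}\int_{B_2}\Big(|v|^2+|a(v)|^2+\sigma(e(v))_+\Big).
\]
\end{lemma}

\pf Let $\psi=(r^2+s^2)^{1/4}$, which is less than $2$ on $B_2$. The eigenvalues of $\Delta\psi\,I-D^2\psi$ are $\psi^{-3}$ in the radial direction and $\psi^{-3}(1-\frac34r^2\psi^{-4})\ge\frac14\psi^{-3}$ in the tangential directions. Also $|\nabla\psi|\le\frac12\psi^{-1}$.

Apply \eqref{nullloc} with $\phi=\chi\cdot(\psi-2)$, where $0\le\chi\le1$ is a cutoff supported in $B_2$ and equal to $1$ on $B_1$. Since $-2\le\phi\le0$, the first integral on the right is bounded above using only the positive part of $\sigma$. Outside $B_1$, the first two derivatives of $\phi$ are bounded independently of $s$. Inside $B_1$,
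\[
4|\nabla\psi|\,|a(v)|\,|v|\le\tfrac18\psi^{-3}|v|^2+8\psi\,|a(v)|^2 .
\]
Hence $\int_{B_1}\psi^{-3}|v|^2$ is at most a constant times the integral in the statement. Finally, $\psi^3\le Cs^{3/2}$ on $B_s$.
\qed

\medskip
Write $[w]$ for the supremum of $|w(x)-w(y)|/|x-y|^{1/4}$ over $0<|x-y|\le1$. Morrey's growth theorem \cite[Theorem 7.19]{GT} shows that $[w]\le CL$ if $\int_{B_s(x)}|\nabla w|^2\le L^2s^{3/2}$ for all $x$ and all $s\le1$. We will always use lemma \ref{morrey} in combination with this fact.

\subsection{The Lapse and the Expansion}

Consider a solution of \eqref{C} with $K>0$. Since $\eta P=\Theta I-Q$, we have
\begin{equation}\label{W}
W:=\dv(\eta P)=P\nabla\eta-\eta j=\tfrac12(\nabla\Theta-\Delta\omega).
\end{equation}
The last expression is divergence free. This gives the lapse equation \eqref{F3} in two forms:
\begin{equation}\label{lapse}
\dv(P\nabla\eta)=\dv(\eta j),\qquad \langle P,D^2\eta\rangle=\eta\dv j+2j\cdot\nabla\eta .
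\end{equation}
Differentiating $\sigma(k)=\rho$ gives $\langle P,\partial_lk\rangle=\langle\partial_lP,k\rangle=\partial_l\rho$, so
\begin{equation}\label{dQ}
\langle P,\partial_lQ\rangle=2\rho\,\partial_l\eta+\eta\,\partial_l\rho=2\sqrt\rho\,\partial_l(\sqrt\rho\,\eta).
\end{equation}
Define $N\ge0$ by $N^2=\sum_lq(\partial_lk)$. Since $\langle\partial_lP,\partial_lk\rangle=2\sigma(\partial_lk)$,
\begin{equation}\label{dPdQ}
\sum_l\langle\partial_lP,\partial_lQ\rangle=-\eta N^2+\eta\frac{|\nabla\rho|^2}{2\rho}+\nabla\eta\cdot\nabla\rho .
\end{equation}
By \eqref{dQ}, the left hand side also equals $\dv(2\rho\nabla\eta+\eta\nabla\rho)-\langle P,\Delta Q\rangle$. By \eqref{W}, $\Delta Q=e(U)$ for $U=\nabla\Theta-2W$, and $\langle P,e(U)\rangle=\dv(PU)+j\cdot U$. We conclude that
\begin{equation}\label{boch}
\dv(P\nabla\Theta-Z)=\eta N^2-\beta\ \ge\ -\beta,
\end{equation}
where
\[
Z=2PW+2\rho\nabla\eta+\eta\nabla\rho,\qquad
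\beta=\eta\frac{|\nabla\rho|^2}{2\rho}+\nabla\eta\cdot\nabla\rho+j\cdot(\nabla\Theta-2W).
\]

We also need a monotonicity formula of a kind familiar for $2$-convex functions; compare \cite{TW}. The tangential divergence of $\omega$ on $\partial B_R$ is $\eta P(\nu,\nu)$, which is at most $\frac43\Theta$ by lemma \ref{alg}(a). Its integral over $\partial B_R$ is $\frac2R\int_{\partial B_R}\omega\cdot\nu=\frac2R\int_{B_R}\Theta$. Hence
\begin{equation}\label{mono}
R\mapsto R^{-3/2}\int_{B_R}\Theta\quad\text{is nondecreasing.}
\end{equation}

\subsection{The Linearized Equation}

Eliminating the lapse, we may regard $P$ as the smooth function
\[
P(Q,\rho)=\sqrt{\rho/\sigma(Q)}\,\big((\tr Q)I-Q\big),\qquad Q\in\Gamma,\quad\rho>0 .
\]
Let $\A=-\partial P/\partial Q$. Direct differentiation gives $\langle\A E,E\rangle=q(E)/\eta$.

\begin{lemma}\label{lin}
Let $Q$ and $\rho$ be continuous on $\R^3$, with values in compact subsets of $\Gamma$ and $(0,\infty)$. For each matrix field $G\in L^2$ there is a unique $v\in X^0$ with
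\[
\dv(\A e(v))=\dv G .
\]
Suppose that either $\nabla\A\in H^{\max(m-1,2)}$ or $\A$ has bounded derivatives up to order $m$. Then $\|v\|_{X^m}\le C\|G\|_{H^m}$, where $C$ depends only on $m$, the compact sets, and the corresponding norm of $\A$.
\end{lemma}

\pf By \eqref{null},
\[
\int q(e(v))=\int\Big(\frac{\langle P,e(v)\rangle^2}{2\rho}+|a(v)|^2\Big).
\]
Lemma \ref{alg}(b) and \eqref{korn} therefore give
\[
\int|\nabla v|^2\le C\int q(e(v))\le C\int\langle\A e(v),e(v)\rangle .
\]
The Lax--Milgram theorem proves the case $m=0$. If $m\ge1$, then $\A$ is Lipschitz, and difference quotients show that $\partial_lv\in X^0$ solves the same equation with $\partial_lG-(\partial_l\A)e(v)$ in place of $G$. Under either hypothesis, multiplication by $\partial_l\A$ is bounded on $H^i$ for $i\le m-1$. The estimate follows by induction.
\qed

\medskip
Let $\Xi=-\nabla\Delta^{-1}j$. Then $\dv\Xi=-j$, $|\Xi|\le C(1+r)^{-2}$, and $\Xi\in H^m$ for all $m$. Differentiating $\dv(P-\Xi)=0$ gives
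\begin{equation}\label{diff}
\dv\big(\A e(\partial_lu)\big)=\dv\Big(\frac{\partial_l\rho}{2\rho}P-\partial_l\Xi\Big).
\end{equation}

\section{$\Lambda>0$ Implies Uniform Ellipticity}\label{sec:est}

Fix $R_0\ge1$ such that $\rho-3$ and $j$ are supported in $B_{R_0}$. In this section, positive constants $c$ and $C$ depend only on $R_0$, $\inf\rho$, and bounds for $\rho$, $j$ and finitely many of their derivatives. Any further dependence is shown by a subscript. We consider an admissible solution and write $u=\omega-x$ and $A=a(u)$.

\begin{theorem}\label{apriori}
Every admissible solution satisfies $c\le\eta\le C$, $K\le C$, and $\|u\|_{X^m}\le C_m$ for all $m$.
\end{theorem}

The proof takes up the rest of the section.

\subsection{An Energy Estimate}

\begin{lemma}\label{energy}
We have $\|\eta-1\|_{L^2}+\|A\|_{L^2}\le C$ and $\int\min(|\nabla u|,|\nabla u|^2)\le C$. In particular, $\int_{B_R(x)}|\nabla u|\le C_R$ for all $x$.
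\end{lemma}

\pf Let $\kappa=K-\sqrt{3\rho}$. By lemma \ref{alg}(a), $0\le\kappa\le C|\mathring k|^2$ and $|\mathring k|\le C(\kappa+\kappa^{1/2})$. So
\[
M=1+\int(1+\eta)\kappa
\]
is finite, and our aim is to bound it. We compute
\[
\sigma(e(u))=\sigma(Q-I)=\rho\eta^2-2\Theta+3=(\sqrt\rho\,\eta-\sqrt3)^2-2\eta\kappa .
\]
Equation \eqref{null} then gives
\begin{equation}\label{e1}
\int\Big((\sqrt\rho\,\eta-\sqrt3)^2+\tfrac12|A|^2\Big)\le2M,\qquad\text{and so}\qquad\|\eta-1\|_{L^2}^2\le CM .
\end{equation}
Next, $e(u)=\eta\mathring k+\frac13(\eta\kappa+\sqrt{3\rho}\,\eta-3)I$ and $\eta\kappa^{1/2}\le\kappa^{1/2}+\kappa+(\eta-1)^2$. Hence
\begin{equation}\label{e2}
|\nabla u|\le C(g_1+g_2),\qquad \|g_1\|_{L^1}+\|g_2\|_{L^2}^2\le CM,
\end{equation}
with $g_1=(1+\eta)\kappa+(\eta-1)^2$ and $g_2=\kappa^{1/2}+|\sqrt\rho\,\eta-\sqrt3|+|A|$.

Given $R\ge1$, let $S^3=R^3+M$. By \eqref{e2}, $\int_{B_S}\Theta\le CS^3$, so \eqref{mono} gives $\int_{B_R}\Theta\le CR^{3/2}S^{3/2}$. As $|Q|\le\Theta$, this and \eqref{e1} imply
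\begin{equation}\label{e3}
\int_{B_R}|\nabla u|\le C_RM^{1/2}.
\end{equation}

Now pair the momentum constraint with $u$ to get $\int\langle P-2I,e(u)\rangle=\int\langle\Xi,\nabla u\rangle$. Here
\[
\tfrac12\langle P-2I,e(u)\rangle=\rho\eta-K-\Theta+3=-(1+\eta)\kappa+(1+\eta)(3-\sqrt{3\rho})+(\rho-3)\eta .
\]
The last two terms are supported in $B_{R_0}$, and their integral is at most $CM^{1/2}$ by \eqref{e1}. We estimate $\int|\Xi||\nabla u|$ by \eqref{e3} inside $B_R$ and by \eqref{e2} outside. The result is
\[
M\le C_RM^{1/2}+CR^{-2}M .
\]
Fixing $R$ large gives $M\le C$. The lemma follows from \eqref{e1} and \eqref{e2}.
\qed

\subsection{Continuity and Positivity of the Lapse}

\begin{lemma}\label{lapselem}
We have $c\le\eta\le C$, $[\eta]\le C$, and $\int(N^2+|\nabla\eta|^2+|\nabla A|^2)\le C$.
\end{lemma}

\pf Pair $\dv\partial_lP=-\partial_lj$ with $\partial_lu$ and sum over $l$. By \eqref{dPdQ} and lemma \ref{energy},
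\begin{equation}\label{second}
\int\eta N^2=\int\eta\Big(\frac{|\nabla\rho|^2}{2\rho}-\Delta\rho\Big)-\int\langle\nabla j,\nabla u\rangle\le C .
\end{equation}
By \eqref{dQ} and lemma \ref{alg}(b),
\begin{equation}\label{sigdQ}
2\sigma(\partial_lQ)=2\big(\partial_l(\sqrt\rho\,\eta)\big)^2-\eta^2q(\partial_lk).
\end{equation}
Let $\bar\eta=\sup\eta$, which is finite and at least $1$. Applying \eqref{null} to each $\partial_lu$, we find
\begin{equation}\label{third}
\int\Big(2|\nabla(\sqrt\rho\,\eta)|^2+|\nabla A|^2\Big)=\int\eta^2N^2\le C\bar\eta .
\end{equation}
With lemma \ref{energy} this gives $\int|\nabla\eta|^2\le C\bar\eta$. Since $q\ge0$, equation \eqref{lapse} implies
\[
\sigma(D^2\eta)\le\frac{(\eta\dv j+2j\cdot\nabla\eta)^2}{4\rho},\qquad\text{so}\qquad\int\sigma(D^2\eta)_+\le C\bar\eta .
\]
Lemma \ref{morrey}, applied to $v=\nabla\eta$ on every ball of radius $2$, now gives $[\eta]\le C\bar\eta^{1/2}$. The average of $\eta$ over any unit ball is at most $C$, so $\bar\eta\le C+C\bar\eta^{1/2}$. Hence $\bar\eta\le C$ and $[\eta]\le C$.

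For the lower bound, suppose that $\eta(x_0)<\frac12$ with $|x_0|>R_0$. Outside $B_{R_0}$ we have $\langle P,D^2\eta\rangle=0$, and $\eta\to1$ at infinity. By the minimum principle, every sphere $\partial B_R$ with $R_0\le R<|x_0|$ contains a point where $\eta<\frac12$. Since $[\eta]\le C$, we have $\eta<\frac34$ on a ball of radius $c\le\frac12$ about each such point. Taking $R=R_0,R_0+1,\dots$ and using $\|\eta-1\|_{L^2}\le C$, we conclude that $|x_0|\le C$. Thus $\eta\ge\frac12$ on $\{r\ge R_1\}$ for some $R_1\le C$.

The function $\theta=\log\eta$ satisfies
\[
\langle P,D^2\theta\rangle=\dv j+2j\cdot\nabla\theta-P(\nabla\theta,\nabla\theta)\le\dv j+P^{-1}(j,j)\le C_1K,
\]
by lemma \ref{alg}(a). Since $\langle P,D^2r^2\rangle=4K$, the function $\theta-C_1r^2$ has no interior minimum in $B_{R_1}$. So $\theta\ge-\log2-C_1R_1^2$. The integral bounds now follow from \eqref{second} and \eqref{third}.
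\qed

\medskip
\noindent{\it Comment: } The matrix $P$ satisfies the Cordes condition $|P|^2<\frac12(\tr P)^2$ of \cite{Co}, but the relative margin tends to zero as $K\to\infty$. Lemma \ref{morrey} does not depend on this margin.

\subsection{Continuity of the Shift}

We write $w^\delta$ for the standard mollification of $w$ at scale $\delta\le1$.

\begin{lemma}\label{shift}
We have $\|\nabla u\|_{L^2}+[u]\le C$.
\end{lemma}

\pf Let $L=\|\nabla u\|_{L^2}$, which is finite. Apply lemma \ref{morrey} to $v=\partial_lu$. Here $a(v)=\partial_lA$, and $\sigma(e(v))\le(\partial_l(\sqrt\rho\,\eta))^2$ by \eqref{sigdQ}. So lemma \ref{lapselem} gives
\[
[u]\le C(1+L).
\]
Hence $|u-u^\delta|\le C(1+L)\delta^{1/4}$, while $|\nabla u^\delta|\le C\delta^{-3}$ by lemma \ref{energy}.

Lemma \ref{alg}(b) gives $|\nabla k|\le CK(N+|\nabla\rho|)$. Therefore $|\nabla\Theta|\le C\Theta b$, where $b=N+|\nabla\eta|+|\nabla\rho|$ satisfies $\|b\|_{L^2}\le C$. The function $V=(\Theta-6)_+$ is Lipschitz with compact support. As $\dv u=\Theta-3$, lemma \ref{energy} gives $\int V\le C$. Also
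\[
\int|\nabla V|\le C\int_{\{\Theta>6\}}(\Theta-3)\,b\le CL .
\]
It follows that
\[
\int V(\Theta-3)=-\int(u-u^\delta)\cdot\nabla V+\int V\dv u^\delta\le C\delta^{1/4}(1+L)L+C\delta^{-3}.
\]
Where $\Theta\ge9$ we have $\Theta-3\le2V$. The integral of $(\Theta-3)^2$ over $\{\Theta\le9\}$ is at most $C$ by lemma \ref{energy}. By \eqref{korn},
\[
L^2\le C\delta^{1/4}(1+L)L+C\delta^{-3}.
\]
Fixing $\delta$ small gives $L\le C$.
\qed

\subsection{A Bound for the Mean Curvature}

Let $|\xi|_P^2=P(\xi,\xi)$. By lemmas \ref{alg}(a) and \ref{lapselem},
\begin{equation}\label{norms}
\Theta\ge c,\qquad |\xi|+|P\xi|\le C\Theta^{1/2}|\xi|_P,\qquad |\xi|_P\le C\Theta^{1/2}|\xi| .
\end{equation}
The two H\"older estimates yield Poincar\'e inequalities with arbitrarily small leading constants.

\begin{lemma}\label{poinc}
For all $V\in H^1$ and $0<\delta\le1$,
\begin{align}
\int\Theta V^2&\le C\delta^{1/2}\int|\nabla V|_P^2+C\delta^{-1}\int V^2,\label{P1}\\
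\int V^2|\nabla\eta|_P^2&\le C\delta^{1/2}\int|\nabla V|_P^2+C\delta^{-2}\int\Theta V^2 .\label{P2}
\end{align}
\end{lemma}

\pf By density we may take $V$ smooth with compact support. Write $\Theta=\dv(u-u^\delta)+3+\dv u^\delta$. Lemma \ref{shift} gives $|u-u^\delta|\le C\delta^{1/4}$ and $|\nabla u^\delta|\le C\delta^{-1}$. Integrating by parts and using \eqref{norms},
\[
\int\Theta V^2\le C\delta^{1/4}\int\Theta^{1/2}|V|\,|\nabla V|_P+C\delta^{-1}\int V^2 .
\]
Young's inequality gives \eqref{P1}.

Next, test the first equation in \eqref{lapse} with $(\eta-\eta^\delta)V^2$. We have $|\eta-\eta^\delta|\le C\delta^{1/4}$, $|\nabla\eta^\delta|_P\le C\delta^{-1}\Theta^{1/2}$, and $|\dv(\eta j)|\le C+C\Theta^{1/2}|\nabla\eta|_P$. Thus
\[
\int V^2|\nabla\eta|_P^2\le C\int|V|\,|\nabla\eta|_P\Big(\delta^{-1}\Theta^{1/2}|V|+\delta^{1/4}|\nabla V|_P\Big)+C\int V^2 ,
\]
and Young's inequality gives \eqref{P2}.
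\qed

\begin{lemma}\label{moser}
We have $\Theta\le C$.
\end{lemma}

\pf Let $Y=|\nabla\eta|_P+\Theta^{1/2}$. By \eqref{W} and \eqref{norms}, $1+|\nabla\eta|+|W|\le C\Theta^{1/2}Y$. The terms in \eqref{boch} therefore satisfy
\[
|Z\cdot\xi|\le C\Theta Y|\xi|_P,\qquad |\beta|\le CY|\nabla\Theta|_P+C\Theta Y^2 .
\]
Fix $x_0\in\R^3$, $p\ge2$ and $1\le s\le2p$. Put $\chi=\exp(-s\sqrt{1+|x-x_0|^2})$, so that $|\nabla\chi|\le2p\chi$ and $|\nabla\chi|_P\le CpY\chi$. Testing \eqref{boch} with $\chi^2\Theta^{p-1}$ gives
\[
(p-1)\int\chi^2\Theta^{p-2}|\nabla\Theta|_P^2\le Cp\int\chi^2\Big(\Theta^{p-1}Y|\nabla\Theta|_P+\Theta^pY^2\Big),
\]
with $C$ independent of $x_0$, $p$ and $s$. Hence $\int\chi^2\Theta^{p-2}|\nabla\Theta|_P^2\le C\int\chi^2\Theta^pY^2$. In terms of $V=\chi\Theta^{p/2}$, this yields
\[
\int|\nabla V|_P^2\le Cp^2\int V^2\big(|\nabla\eta|_P^2+\Theta\big).
\]
Use \eqref{P2} with $\delta=cp^{-4}$ and absorb the gradient term, and then do the same with \eqref{P1} and $\delta=cp^{-20}$. We obtain, in turn,
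\[
\int|\nabla V|_P^2\le Cp^{10}\int\Theta V^2\qquad\text{and}\qquad\int|\nabla V|_P^2\le Cp^{30}\int V^2 .
\]

The function $U=\chi\Theta^{(p-1)/2}=\chi^{1/p}V^{(p-1)/p}$ satisfies
\[
|\nabla U|\le\Theta^{-1/2}\big(|\nabla V|+2V\big)\le C\big(|\nabla V|_P+V\big).
\]
The Euclidean Sobolev inequality now gives
\begin{equation}\label{iter}
\Big(\int\chi^6\Theta^{3p-3}\Big)^{1/3}\le Cp^{30}\int\chi^2\Theta^p .
\end{equation}
Take $p_n=(3^n+3)/2$ and $s_n=3^n$ for $n\ge0$. Then $p_0=2$, $p_{n+1}=3p_n-3$ and $s_n\le2p_n$. Let $I_n$ be the integral on the right of \eqref{iter} for these values. Then $I_{n+1}^{1/3}\le C3^{30n}I_n$, so $I_n^{3^{-n}}\le CI_0$ for all $n$. Lemma \ref{shift} gives $I_0\le C$. Letting $n\to\infty$, we find $e^{-2}\Theta(x_0)^{1/2}\le C$.
\qed

\subsection{Higher Derivatives}

We now know that $c\le\eta\le C$, $K\le C$ and $cI\le P\le CI$. To finish the proof of theorem \ref{apriori} we must bound $\|u\|_{X^m}$. H\"older norms below are taken on unit balls, uniformly in the center.

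Equation \eqref{null} for $v=\nabla\eta$ says that $\int\sigma(D^2\eta)=0$. So by \eqref{lapse} and lemmas \ref{alg}(b) and \ref{lapselem},
\[
\int|D^2\eta|^2\le C\int\langle P,D^2\eta\rangle^2\le C .
\]
Hence $\|\nabla\eta\|_{L^6}+\|W\|_{L^6}\le C$. The Helmholtz projections are Fourier multipliers of order zero, so we may write
\begin{equation}\label{helm}
u=\nabla\tilde f+\zeta,\qquad\dv\zeta=0,\qquad\nabla\tilde f,\ \zeta\in X^m\text{ for all }m .
\end{equation}
Here $\|\nabla\zeta\|_{L^2}\le C$, and $\Delta\zeta=-2W$ by \eqref{W}. The Calder\'on--Zygmund inequality gives $\|D^2\zeta\|_{L^6}\le C$, so $\nabla\zeta$ is bounded in $C^{1/2}$. For $f=\tilde f+r^2/2$, it follows that $D^2f=Q-e(\zeta)$ is bounded.

Choose a constant $C_2\ge\sup K/\sqrt\rho$ of the allowed type, and define
\[
F(E)=\inf\Big\{\tfrac12\langle(\tr\xi)I-\xi,E\rangle:\ \xi\in\Gamma,\ \sigma(\xi)=1,\ \tr\xi\le C_2\Big\}.
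\]
This operator is concave, and it is uniformly elliptic by lemma \ref{alg}(a). By lemma \ref{alg}(c), for $E=Q$ the infimum is attained at $\xi=k/\sqrt\rho$. Thus
\[
F\big(D^2f+e(\zeta)\big)=\sqrt\rho\,\eta .
\]
We use the Evans--Krylov and Caffarelli estimates \cite[Theorems 6.6 and 8.1]{CC} in the following form. If $F$ is concave and uniformly elliptic with $F(0)=0$, and $F(D^2f+E(x))=b(x)$ in $B_2$, then $\|f\|_{C^{2,\alpha}(B_1)}$ is bounded in terms of the ellipticity constants, $\|f\|_{L^\infty}$, $\|E\|_{C^{1/4}}$ and $\|b\|_{C^{1/4}}$. The exponent $\alpha\in(0,\frac14)$ depends only on the ellipticity constants. Subtracting an affine function from $f$ on each ball, we conclude that $Q$ is bounded in $C^\alpha$.

Suppose that $Q$, and hence $P$, is bounded in $C^{i,\alpha}$. The interior Schauder estimates applied to \eqref{lapse} bound $\eta$ in $C^{i+2,\alpha}$. Applied to $\Delta\zeta=-2W$, they bound $\nabla\zeta$ in $C^{i+1,\alpha}$. By \eqref{dQ},
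\[
\langle P,D^2\partial_lf\rangle=2\sqrt\rho\,\partial_l(\sqrt\rho\,\eta)-\langle P,e(\partial_l\zeta)\rangle,
\]
so they also bound $D^2f$ in $C^{i+1,\alpha}$. By induction, every derivative of $Q$, and therefore of $\A$, is bounded. Lemma \ref{lin} applied to \eqref{diff} gives $\|\partial_lu\|_{X^m}\le C_m$. Together with lemma \ref{shift}, this proves theorem \ref{apriori}.
\qed

\section{$\Lambda>0$ Implies Existence}

\begin{theorem}\label{exist}
Under assumption \ref{ass}, equations \eqref{C} have an admissible solution.
\end{theorem}

\pf For $0\le\tau\le1$, consider the data $\rho_\tau=3+\tau(\rho-3)$ and $\tau j$. The constants of section \ref{sec:est} can be chosen independently of $\tau$. Let $\mathcal T$ be the set of $\tau$ for which an admissible solution exists. It contains $0$, with $u=0$.

The set $\mathcal T$ is closed. Indeed, by theorem \ref{apriori}, solutions for $\tau_i\to\tau$ are bounded in every $X^m$, and their tensors $Q$ stay in one compact subset of $\Gamma$. A subsequence converges smoothly on compact sets to an admissible solution for $\tau$.

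To show that $\mathcal T$ is open, fix $m\ge3$. The fields $u\in X^m$ with $I+e(u)\in\Gamma$ everywhere form an open set, on which
\[
\mathcal F(u,\tau)=\Delta^{-1}\dv\big(P(I+e(u),\rho_\tau)-2I-\tau\Xi\big)
\]
is a smooth map into $X^m$. This is because $H^m$ is a Banach algebra of continuous functions vanishing at infinity, and $\Delta^{-1}\dv:H^m\to X^m$ is bounded. The zeros of $\mathcal F$ are the solutions of \eqref{C} in this open set.

The derivative of $\mathcal F$ in $u$ is $v\mapsto-\Delta^{-1}\dv(\A e(v))$, which is an isomorphism of $X^m$ by lemma \ref{lin}. The implicit function theorem gives solutions in $X^m$ for all nearby $\tau$. For any solution in $X^m$, lemma \ref{lin} and \eqref{diff} show that $\partial_lu\in X^m$, so $u\in X^{m+1}$. By induction these solutions are admissible. Thus $\mathcal T=[0,1]$.
\qed

\medskip
Decompose this solution as in \eqref{helm}. The triple $(f,\zeta,\eta)$ solves \eqref{F1}--\eqref{F3}. All derivatives of $\nabla\tilde f$, $\zeta$ and $\eta-1$, including those of order zero, lie in $L^6$, so they tend to zero at infinity. In particular \eqref{BC} holds.

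\section{$\Lambda>0$ Implies a Unique Solution}

The boundary conditions \eqref{BC} give no control of the tangential derivatives of $\tilde f$, and no control of $Q$. So the concavity argument of \cite{BO,Gi} has to be supplemented by an estimate at infinity. Note that a smooth solution satisfying \eqref{BC} satisfies the hypotheses of the next theorem.

\begin{theorem}\label{unique}
Let $(\omega,\eta)$ be an admissible solution, decomposed as in \eqref{helm}. Let $(\omega',\eta')$ be a smooth solution of \eqref{C} with the same data, such that
\[
\omega'=x+\nabla\tilde f'+\zeta',\qquad\dv\zeta'=0,\qquad\tilde f'=o(r),\qquad\zeta'\to0,
\]
and $\eta'$ lies between two positive constants. Then $\eta'=\eta$, $\zeta'=\zeta$, and $\tilde f'-\tilde f$ is constant.
\end{theorem}

\pf Primes refer to the second solution, and constants may now depend on both solutions. For a test function $\varphi\ge0$, integration by parts gives
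\[
\int\varphi(x/R)\,\Theta'=3R^3\int\varphi+o(R^2).
\]
Since $\sigma(k')>0$, the function $\Theta'$ never vanishes. So $\Theta'>0$, and $\int_{B_R}\Theta'\le CR^3$ for $R\ge1$.

Put $g=\tilde f'-\tilde f$ and $z=\zeta'-\zeta$, so that $g=o(r)$, $z\to0$ and $\dv z=0$. Let $v=\nabla g+z$, $E=e(v)$ and $\Pi=P'-P$. Then $\dv\Pi=0$. With $d=\langle P,k'\rangle-2\rho=\langle P',k\rangle-2\rho\ge0$, we compute
\begin{equation}\label{u1}
\langle\Pi,E\rangle=-(\eta+\eta')\,d,\qquad \sigma(E)=\rho(\eta'-\eta)^2-\eta\eta'd .
\end{equation}
Define
\[
D=d+(\eta'-\eta)^2,\qquad\mathcal E(R)=\int_{B_R}D .
\]
Lemma \ref{alg}(c) gives $|k'-k|\le C(d+d^{1/2})$, and hence $|E|+|\Pi|\le C(D+D^{1/2})$. Since $d\le C\Theta'$, we have $\mathcal E(R)\le CR^3$. We will improve this in three steps to $\mathcal E\equiv0$.

\medskip
{\it Step 1: a Caccioppoli inequality.} Let $\phi$ be a standard cutoff, equal to $1$ on $B_R$ and supported in $B_{2R}$. Let $g_R$ be the mean of $g$ over $B_{4R}$, and set
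\[
w=R^{-1}|z|+R^{-2}|g-g_R|,\qquad\Omega(R)=\int_{B_{4R}}w^2 .
\]
Using \eqref{u1} and then $\dv\Pi=0$ twice,
\[
\int\phi^2(\eta+\eta')\,d=\int\Pi(v,\nabla\phi^2)=\int\Pi(z,\nabla\phi^2)-\int(g-g_R)\langle\Pi,D^2\phi^2\rangle\le C\int_{B_{2R}}|\Pi|\,w .
\]
Next, use \eqref{nullloc} with the test function $\phi^2$, and absorb its last term into $\int\phi^2|a(v)|^2$. This gives $\int\phi^2\sigma(E)\le CR^{-2}\int_{B_{2R}}|v|^2$. Since $\Delta g=\tr E$, a further integration by parts shows that
\[
\int_{B_{2R}}|\nabla g|^2\le C\int_{B_{4R}}\Big(|g-g_R|\,|E|+R^{-2}|g-g_R|^2\Big).
\]
Combining these three estimates with \eqref{u1}, we find
\[
\mathcal E(R)\le C\int_{B_{4R}}\Big((D+D^{1/2})\,w+w^2\Big).
\]
On $B_{4R}$ we have $w\le C/R$. So for large $R$, Young's inequality gives $\mathcal E(R)\le4^{-4}\mathcal E(4R)+C\Omega(R)$. Iterating, and using $\mathcal E(R)\le CR^3$, we obtain
\begin{equation}\label{u2}
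\mathcal E(R)\le C\sum_{i\ge0}4^{-4i}\,\Omega(4^iR)\qquad\text{for large }R .
\end{equation}
As $\Omega(R)\le CR$, it follows that $\mathcal E(R)\le CR$ for $R\ge1$.

\medskip
{\it Step 2: comparison with the linearization at de Sitter space.} Since $P=\frac23KI-\mathring k$, we have
\begin{gather*}
G:=\Pi+\mathring E=\tfrac23(K'-K)I+(\eta'-1)(\mathring k'-\mathring k)+(\eta'-\eta)\mathring k,\\
\tfrac23K(K'-K)=d+\langle\mathring k,\mathring k'-\mathring k\rangle .
\end{gather*}
The functions $\mathring k$, $\eta$ and $\eta'$ are bounded, so $|G|\le C(D+|\mathring k|^2+(\eta-1)^2)$. The last two terms are integrable. By step 1,
\begin{equation}\label{u3}
\int_{B_R}|G|\le CR\qquad\text{for }R\ge1 .
\end{equation}
On the other hand, $\dv G=\dv\mathring E=\frac12\Delta z+\frac23\nabla\Delta g$. Since $\dv z=0$, this gives
\[
\Delta^2g=\tfrac32\dv\dv G,\qquad\Delta^2z=2\Delta\dv G-2\nabla\dv\dv G .
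\]

Let $y$ be any component of $\nabla g$ or of $z$. Then $\Delta^2y$ is a constant linear combination of third derivatives of $G$. The fundamental solution of $\Delta^2$ is $-r/8\pi$, and its third derivatives are $O(r^{-2})$. So the same equation has a solution $y_0=\mathcal K*G$ with $|\mathcal K|\le Cr^{-2}$. By \eqref{u3}, this integral converges and
\[
\int_{B_R}|y_0|\le CR\int_{B_{2R}}|G|+CR^3\int_{\{r>2R\}}r^{-2}|G|\le CR^2 .
\]
The difference $y-y_0$ is a biharmonic tempered distribution, hence a polynomial. For every test function $\varphi$, its pairing with $R^{-3}\varphi(x/R)$ tends to zero as $R\to\infty$, because $g=o(r)$ and $z\to0$. So $y=y_0$, and
\begin{equation}\label{u4}
\int_{B_R}\big(|z|+|\nabla g|\big)\le CR^2\qquad\text{for }R\ge1 .
\end{equation}

\medskip
{\it Step 3: conclusion.} Since $z\to0$, equation \eqref{u4} gives $\int_{B_{4R}}|z|^2=o(R^2)$. It also gives $\int_{B_{4R}}|g-g_R|\le CR^3$, by the Poincar\'e inequality. As $\sup_{B_{4R}}|g-g_R|=o(R)$, we get $\int_{B_{4R}}|g-g_R|^2=o(R^4)$. Thus $\Omega(R)\to0$, and \eqref{u2} shows that $\mathcal E(R)\to0$.

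But $\mathcal E$ is nonnegative and nondecreasing, so $D\equiv0$. Hence $\eta'=\eta$ and $E=0$. Then $g$ is harmonic and $o(r)$, so it is constant. Finally, $z$ is a Killing field which tends to zero, so $z=0$.
\qed

\medskip
Theorems \ref{apriori}, \ref{exist} and \ref{unique} together give {\bf theorem \ref{main}}. We finish by assembling the slices into a spacetime.

\begin{corollary}
Let $\mu$ and $J$ be smooth on $\mathcal I\times\R^3$, where $\mathcal I$ is an open interval. Suppose that assumption \ref{ass} holds on each slice, with supports bounded locally uniformly in $t$. Then there is exactly one smooth metric of the form \eqref{metric} on $\mathcal I\times\R^3$ which solves the FFR equations and satisfies \eqref{BC} on every slice.
\end{corollary}

\pf Theorem \ref{main} determines $\omega$ and $\eta$ for each $t$. The data $(\rho-3,\Xi)$ depend smoothly on $t$ in every $H^m$. Near any given time, the implicit function theorem, applied as in theorem \ref{exist}, gives a family of admissible solutions which is smooth in $t$ with values in $X^m$. By theorem \ref{unique}, it agrees with the solutions already found. Since $m$ is arbitrary, $\omega$ and $\eta$ are smooth in $(t,x)$.
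\qed

\medskip
\noindent{\it Comment: } Here $\mu$ and $J$ are prescribed, as they are in Question 1 of \cite{FFR}. We have not treated the evolution problem in which they come from matter fields with their own equations of motion. Theorem \ref{main} supplies the elliptic part of that problem.

\end{document}
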